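\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\vf{\varphi}
\def\d{\partial}
\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\T{{\mathbf T}}
\def\h{{\mathfrak h}}
\def\V{{\mathcal V}}
\def\U{{\mathcal U}}
\def\O{{\mathcal O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\title[Absence of invariant spin fields at all energies]
{Absence of invariant spin fields at all energies for systems with three frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an $N$-level Schr\"odinger equation driven by at least three incommensurate frequencies. The case $N=2$ describes the precession of a spin in a storage ring with at least two orbital modes. With Diophantine frequencies, or with only two frequencies, perturbation theory provides invariant spin fields for a set of parameters of positive measure. We prove that for a typical analytic perturbation and a generic frequency vector there is no such field, even a measurable one, for any value of the energy and any nonzero coupling. No correction with finitely many harmonics can restore one. The same holds, at all energies and all positive amplitudes, for a generic ring with first order spin-orbit coupling. Thus the invariant spin field conjecture cannot be saved by excluding parameters. The proof relies on an adiabatic passage through a large number of avoided crossings.
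\end{abstract}

\maketitle

\section{Introduction}

A quantum system with finitely many levels and a time-periodic Hamiltonian always has Floquet states. When the driving is only quasi-periodic, their existence is a small divisor problem, which was formulated in spectral terms in \cite{BJL} (see \cite{YB} for a recent account). The same problem arises for polarized beams in storage rings. There the spin of a particle is driven by the revolution frequency and by the orbital tunes, and the description of the equilibrium polarization rests on the \emph{invariant spin field} of Derbenev and Kondratenko \cite{DK}, \cite{BEH}.

We write $\T=\R/2\pi\Z$, and we denote by $\h$ the space of traceless Hermitian $N\times N$ matrices.

\begin{definition}\label{def:inv}
Let $\alpha\in\R^m$ and let $A:\T^m\to SU(N)$ be continuous. An \textbf{invariant field} is a measurable map $u:\T^m\to\h$ such that
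$$u(\vf+2\pi\alpha)=A(\vf)\,u(\vf)\,A(\vf)^{-1}\quad\text{for almost every }\vf .$$
The tune $\alpha$ is \textbf{nonresonant} if $1,\alpha_1,\dots,\alpha_m$ are rationally independent.
\end{definition}

For $N=2$, an invariant spin field is a continuous unit vector field $\mathbf n$ such that $\mathbf n\cdot\sigma$ is invariant, $\sigma$ being the vector of Pauli matrices. The \emph{ISF conjecture} asserts that such a field exists whenever $\alpha$ is nonresonant; it is recorded as unresolved in \cite[Section 3.2]{HBEV}.

Taken literally, for every single system, the conjecture is contradicted by known results of ergodic theory, since an ergodic skew product on $\T^m\times SO(3)$ has no invariant spin field. Such skew products were constructed by Eliasson \cite{Eli}, and for equations of a prescribed form by Nerurkar and Sussmann \cite{NS}; see also \cite{Kar}. However, a storage ring or a driven atom is a \emph{family} of systems, indexed by the energy and by the amplitudes. The meaningful question is whether invariant fields exist for most of these parameters, or at least for some. The examples above do not address it, and the known answers are positive.
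\begin{itemize}
\item For a Diophantine tune, nondegenerate analytic families close to constants are reducible for a set of parameters of positive measure \cite{BJL}, and for almost every parameter in generic families \cite{Kri}.
\item For $m=1$, that is, for two frequencies, no arithmetic condition is needed. This was discovered for $SL(2,\R)$ by Avila, Fayad and Krikorian \cite{AFK} and by Hou and You \cite{HY}. Zhou and Wang \cite{ZW} showed that, for every irrational $\alpha$, nondegenerate analytic matrix families close to constants can be diagonalized for a set of parameters of positive measure. See \cite{HPZ} for the global theory in $SO(3)$.
\end{itemize}

Our purpose is to show that, as soon as $m\geq2$, the answer is negative in the strongest sense: \emph{no parameter at all} need have an invariant field.

The closest result known to us concerns a noncompact group. Avila and Jitomirskaya have announced that analytic Schr\"odinger operators with a suitable pair of Liouville frequencies can have no absolutely continuous spectrum; see the discussion in \cite{HWZ}. This is a statement about Lyapunov exponents at almost every energy, whereas in our setting all exponents vanish. We share with their construction the use of rational approximations in alternating directions, an idea which goes back to Yoccoz \cite{Yoc} and Fayad \cite{Fay}.

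\subsection{Framework}
Let $N\geq 2$ and $m\geq2$. Given a continuous Hamiltonian $H:\T\times\T^m\to\h$ and a tune $\alpha\in\R^m$, we consider the propagator
\begin{equation}\label{eq:U}
i\d_tU(t,\vf)=H(t,\vf+t\alpha)\,U(t,\vf),\qquad U(0,\vf)=I.
\end{equation}
The frequency vector is $(1,\alpha)$. Invariant fields always refer to the one-turn map $A(\vf)=U(2\pi,\vf)$. For $N=2$ and $H=\frac12\Omega\cdot\sigma$, equation \eqref{eq:U} is the spinor form of the precession equation $\dot S=\Omega\times S$. We will often use the identity
\begin{equation}\label{eq:cocycle}
U(t+2\pi j,\vf)=U(t,\vf+2\pi j\alpha)\,U(2\pi j,\vf),\qquad j\in\Z.
\end{equation}

We equip $\h$ with the scalar product $\tr(XY)$, and every torus with its Haar probability measure. The operator
$$(\U f)(\vf)=A(\vf)^{-1}f(\vf+2\pi\alpha)A(\vf)$$
is an isometry of $L^2(\T^m;\h)$ onto itself. We denote by $P$ the orthogonal projector onto its fixed vectors. If $u$ is an invariant field, then so is $u/(1+|u|)$. Hence \emph{there is no nonzero invariant field if and only if $P=0$}.

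\subsection{Perturbations and parameters}
Our Hamiltonians have the form
\begin{equation}\label{eq:H}
H=W+\Lambda V.
\end{equation}
Here $W:\T^{1+m}\to\h$ is an arbitrary trigonometric polynomial. The basic example is $W=\frac12\nu\sigma_3$, where $\nu$ is the level splitting; in a ring, $\nu$ is proportional to the energy of the beam. The perturbation $V$ belongs to a separable real Banach space $\V$, and $\Lambda$ multiplies it by amplitudes. We treat two cases.

\smallskip
\noindent\textbf{Case (A): analytic driving.} We fix an even weight $w$ on $\Z^{1+m}$ such that $w(k)\geq e^{c|k|}$ for some $c>0$. The space $\V$ consists of the maps $V:\T^{1+m}\to\h$ with $\sum_kw(k)|\widehat V(k)|<\infty$, and
$$\Lambda V=\lambda V,\qquad \lambda\in\R\setminus\{0\}.$$
The weight may grow as fast as we wish, so entire functions are allowed.

\smallskip
\noindent\textbf{Case (B): first order spin-orbit coupling.} We fix an integer $r\geq0$. We take $\V=C^r(\T;\h)^{2m+1}$ and
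$$(\Lambda V)(s,\vf)=V_0(s)+\sum_{j=1}^m a_j\big(V_j(s)\cos\vf_j+V_{m+j}(s)\sin\vf_j\big),\qquad a\in(0,\infty)^m.$$
The variable $s$ is the azimuth, the functions $V_l$ describe the magnets of the ring, and $a_j$ is the amplitude of the $j$-th orbital mode. The one-turn map is then an entire function of $\vf$.

\smallskip
The \emph{parameter} is $p=(W,\lambda)$ in Case (A) and $p=(W,a)$ in Case (B).

\subsection{Main result}
A set is called residual if it contains a dense $G_\delta$ set.

\begin{theorem}[Main Theorem]\label{main}
Let $N\geq2$ and $m\geq2$. In both cases there is a residual set $\mathcal G\subset\V$ with the following property. For every $V\in\mathcal G$ there is a dense $G_\delta$ set $\mathcal A_V\subset\R^m$ of nonresonant tunes such that, for every $\alpha\in\mathcal A_V$:

\smallskip
\noindent$(1)$ In Case {\rm(A)}, the Hamiltonian $W+\lambda V$ has no nonzero invariant field, for every trigonometric polynomial $W$ and every $\lambda\neq0$.

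\smallskip
\noindent$(2)$ In Case {\rm(B)}, the Hamiltonian \eqref{eq:H} has no nonzero invariant field, for every trigonometric polynomial $W$ and every $a\in(0,\infty)^m$.

\smallskip
\noindent In Case {\rm(A)}, the set $\mathcal G$ also has full measure for every centered Gaussian measure on $\V$ with full support.
\end{theorem}

In particular, a generic ring operated at a generic tune has no invariant spin field at any energy, on any orbital torus with positive amplitudes.

\begin{remark}
By the positive results recalled above, point $(1)$ is false for $m=1$, and in Case (A) the set $\mathcal A_V$ contains no Diophantine vector. Thus three is the smallest possible number of frequencies.
\end{remark}

The dynamical meaning of the theorem is the following.

\begin{corollary}[Complete depolarization]\label{cor}
Let $V\in\mathcal G$ and $\alpha\in\mathcal A_V$, and let $p$ be any parameter.

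\noindent$(1)$ The one-turn map has no proper nonzero measurable invariant subbundle, and the Floquet operator $\psi\mapsto A(\cdot)^{-1}\psi(\cdot+2\pi\alpha)$ on $L^2(\T^m;\C^N)$ has purely continuous spectrum.

\noindent$(2)$ For every $\vf\in\T^m$ and every unit vector $\psi_0\in\C^N$, the solution $\psi(t)=U(t,\vf)\psi_0$ satisfies
$$\lim_{T\to\infty}\frac1T\int_0^T\psi(t)\psi(t)^*\,dt=\frac1N\,I,$$
uniformly in $\vf$ and $\psi_0$.
\end{corollary}

Let us point out two limits of the result. The perturbation is typical rather than explicit, and we do not decide whether $V$ can be a trigonometric polynomial. Moreover, we do not prove that the skew product on $\T^m\times SU(N)$ is ergodic: for $N=2$, our argument does not exclude a measurable invariant field which is defined only up to sign.

\subsection{Organization of the paper}
Section \ref{sketch} describes the mechanism and states the three results on which the proof is built. Section \ref{typical} establishes the properties of the monodromy that hold for a typical $V$. Sections \ref{first} and \ref{second} deal with two successive adiabatic regimes, and the main theorem is deduced at the end of Section \ref{second}. Corollary \ref{cor} is proved in the last section.

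\section{Sketch of proof of the main theorem}\label{sketch}

Once a bound on the degree of $W$ is fixed, the parameter $p$ runs over an open subset $\mathcal P$ of some $\R^d$. There are countably many such families, so it is enough to treat one of them, which we fix from now on. For fixed $t$, the propagator is smooth in $(\vf,\alpha,p,V)$ and real analytic in $\vf$. We add the indices $\alpha,p$ when they are needed.

\subsection{The monodromy at a rational tune}
We first label the eigenvalues of a matrix $g\in SU(N)$ with simple spectrum. The numbers $x\in\R$ such that $e^{-ix}$ is an eigenvalue of $g$ form an increasing sequence. The sum of $N$ consecutive terms belongs to $2\pi\Z$, and it increases by $2\pi$ when the window is shifted by one step. Hence there is a unique $x(g)\in\R^N$ such that
\begin{equation}\label{eq:label}
g=\sum_{j=1}^Ne^{-ix_j(g)}\Pi_j(g),\qquad x_1<\dots<x_N<x_1+2\pi,\qquad\sum_jx_j=0,
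\end{equation}
where the $\Pi_j(g)$ are the eigenprojectors. These functions are real analytic on the set of matrices with simple spectrum. They satisfy $x(hgh^{-1})=x(g)$ and $\Pi_j(hgh^{-1})=h\Pi_j(g)h^{-1}$.

Let $\Sigma\subset SU(N)$ be the set of matrices with a multiple eigenvalue. We set $\Pi_j=0$ on $\Sigma$. The matrices whose eigenvalues have multiplicities $n_1,n_2,\dots$ form a submanifold of codimension $\sum(n_i^2-1)$. So $\Sigma$ is a finite union of submanifolds of codimension at least $3$; this is the rule of von Neumann and Wigner \cite{vNW}.

Let $\alpha\in\Q^m$. Its \emph{order} is the smallest $n\geq1$ such that $n\alpha\in\Z^m$. We define the monodromy and the crossing set by
$$M_{\alpha,p}(\vf)=U_{\alpha,p}(2\pi n,\vf),\qquad Z_{\alpha,p}=M_{\alpha,p}^{-1}(\Sigma).$$
We write $\vf=(\vf_1,y)\in\T\times\T^{m-1}$. Let $Y_{\alpha,p}$ be the open set of those $y$ for which the circle $\T\times\{y\}$ does not meet $Z_{\alpha,p}$. On this set we consider the averaged phases
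$$X_{\alpha,p}(y)=\int_\T x\big(M_{\alpha,p}(\vf_1,y)\big)\,d\vf_1\in\R^N,$$
which are real analytic in $y$. We will need two conditions on $(\alpha,p)$.

\begin{itemize}
\item[(C1)] The set $Z_{\alpha,p}$ has zero $(m-1)$-dimensional Hausdorff measure.
\item[(C2)] For every $k\in\Z^N$ which is not a multiple of $(1,\dots,1)$, the gradient of $k\cdot X_{\alpha,p}$ is nonzero almost everywhere on $Y_{\alpha,p}$.
\end{itemize}

Condition (C1) says that the eigenvalues do not cross along hypersurfaces, and it implies that $Y_{\alpha,p}$ has full measure. Condition (C2) says that the averaged levels are not flat. For a typical $V$, both hold with no exceptional parameter.

\begin{theorem}\label{thm:typical}
The set of $V\in\V$ for which {\rm(C1)} and {\rm(C2)} hold for all $\alpha\in\Q^m$ and all $p\in\mathcal P$ is residual. In Case {\rm(A)}, it has full measure for every centered Gaussian measure with full support.
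\end{theorem}

\subsection{First regime: creation of avoided crossings}
For $\alpha\in\Q^m$ and $f\in L^2(\T^m;\h)$, we measure the correlation between $f$ and the eigenprojectors of the monodromy by
$$\eta(\alpha,p;f)=\Big(\sum_{j=1}^N\Big|\int_{\T^m}\tr\big(f\,\Pi_j(M_{\alpha,p})\big)\,d\vf\Big|^2\Big)^{1/2}.$$
Starting from a rational tune, we add a slow drift in the direction $e_1$. The phases of the new monodromy are then of size $L$, and they depend on $y$. As $y$ varies, the eigenvalues meet many times, and at each meeting the labels \eqref{eq:label} are exchanged. This is where the assumption $m\geq2$ is used.

\begin{theorem}\label{thm:first}
Let $\alpha_0=l/n$, where $l\in\Z^m$ and $\gcd(l_2,n)=1$. Let $K\subset\mathcal P$ be compact, and assume that {\rm(C1)} and {\rm(C2)} hold at $(\alpha_0,p)$ for all $p\in K$. For an integer $L\geq1$, set
$$\alpha_L=\alpha_0+\frac{e_1}{nL}.$$
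Then, for every $f\in L^2(\T^m;\h)$,
$$\lim_{L\to\infty}\ \sup_{p\in K}\eta(\alpha_L,p;f)=0.$$
\end{theorem}

\subsection{Second regime: adiabatic passage}
By (C1) at the tune $\alpha_L$, these meetings are avoided crossings, except on a negligible set. We now add a second drift, much slower than the first one, in an irrational direction. An invariant field must then follow the labelled eigenprojectors through all the crossings. The gaps are extremely small and depend on $p$, but we will not need any estimate on them.

\begin{theorem}\label{thm:second}
Let $\alpha\in\Q^m$ and let $K\subset\mathcal P$ be compact. Assume that {\rm(C1)} holds at $(\alpha,p)$ for all $p\in K$. Let $\rho\in\R^m$ have rationally independent coordinates. Then, for every $f\in L^2(\T^m;\h)$,
$$\limsup_{\delta\to0^+}\ \sup_{p\in K}\|P_{\alpha+\delta\rho,p}f\|_{L^2}\leq\sup_{p\in K}\eta(\alpha,p;f).$$
\end{theorem}

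Together, these theorems make $Pf$ small on a dense set of tunes, uniformly in $p\in K$. Theorem \ref{main} will follow from Baire's theorem.

\section{Properties of the monodromy for a typical perturbation}\label{typical}

This section contains the proof of Theorem \ref{thm:typical}. The point is that a failure of (C1) or (C2) imposes arbitrarily many independent conditions on $V$, whereas there are only $d$ parameters.

\subsection{Preliminary results}
We use the following elementary form of transversality.

\begin{lemma}\label{lem:avoid}
Let $F$ be a $C^1$ map from an open subset of $\V\times\R^e$ to a manifold, and let $S$ be a submanifold of the target, of codimension $c>e$. Let $\mathcal B$ be the set of $V$ for which there is a $z$ such that $F(V,z)\in S$ and $\d_VF(V,z)$ is onto. Then $\mathcal B$ is meagre, and it is negligible for every centered Gaussian measure $\gamma$ on $\V$ with full support.
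\end{lemma}

\begin{proof}
By separability, we may work near one such pair $(V,z)$. There the condition $F\in S$ reads $\Psi=0$, where $\Psi$ takes values in $\R^c$ and $\d_V\Psi$ is onto. In any given dense subspace of $\V$, we can choose a subspace $\V_0$ of dimension $c$ on which $\d_V\Psi$ is invertible. We write $\V=\V_0\oplus\V_1$ with $\V_1$ closed. By the implicit function theorem, the corresponding part of $\mathcal B$ is contained in a set
$$\mathcal C=\{V_1+\kappa(V_1,z)\ :\ V_1\in B_1,\ z\in B_2\},$$
where $B_1\subset\V_1$ and $B_2\subset\R^e$ are closed balls and $\kappa$ is a $C^1$ map with values in $\V_0$.

The set $\mathcal C$ is closed because $B_2$ is compact. Since $e<c$, it meets every translate of $\V_0$ in a set of Lebesgue measure zero. Hence $\mathcal C$ is nowhere dense.

The Cameron--Martin space of $\gamma$ is dense, and translations by its elements preserve the null sets of $\gamma$ (see \cite{Bog}). We take $\V_0$ inside this space. Fubini's theorem gives $\int_{\V_0}\gamma(\mathcal C-v)\,dv=0$, and so $\gamma(\mathcal C)=0$.
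\end{proof}

\subsection{Variations of the one-turn map}
By Duhamel's formula, the derivative of $A$ with respect to $V$ in the direction $V'$ is $-iA\,\mathcal TV'$, where
$$(\mathcal TV')(\vf)=\int_0^{2\pi}U(t,\vf)^{-1}(\Lambda V')(t,\vf+t\alpha)\,U(t,\vf)\,dt.$$
We say that $V$ is \emph{regular} if the operator $\mathcal T:\V\to C(\T^m;\h)$ has dense range for all $\alpha$ and all $p$.

\begin{lemma}\label{lem:regular}
In Case {\rm(A)}, every $V$ is regular. In Case {\rm(B)}, the regular elements form a residual set.
\end{lemma}

In Case (B), this is a linearized ensemble controllability property in the sense of \cite{LK}. The Lie brackets will be separated by the roughness of the coefficients, as in Norris' lemma (compare \cite{HP}).

\begin{proof}
Suppose that a vector measure $B(\vf)\,d\mu(\vf)$ annihilates the range of $\mathcal T$, where $\mu$ is a finite positive measure and $B(\vf)\in\h$ has norm one. By the Hahn--Banach theorem, it is enough to prove that $\mu=0$. We set $B_t(\vf)=U(t,\vf)B(\vf)U(t,\vf)^{-1}$. The assumption reads
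\begin{equation}\label{eq:annih}
\int_0^{2\pi}\!\!\int\tr\big((\Lambda V')(t,\vf+t\alpha)B_t(\vf)\big)\,d\mu(\vf)\,dt=0\qquad\text{for all }V'\in\V.
\end{equation}

\noindent\textbf{Case (A).} Since \eqref{eq:annih} holds for all trigonometric polynomials, it holds for all bounded Borel maps $V'$. The map $(t,\vf)\mapsto(t,\vf+t\alpha)$ is a bijection from $[0,2\pi)\times\T^m$ onto $\T^{1+m}$. We may therefore choose $V'(t,\vf+t\alpha)=B_t(\vf)$, which gives $\mu=0$.

\smallskip
\noindent\textbf{Case (B), Step 1: a generic property.} We fix a basis $(E_\kappa)$ of $\h$ and write $V_l=\sum_\kappa v_{l,\kappa}E_\kappa$. This identifies $V$ with a map $v\in C^r(\T;\R^D)$. For an integer $q\geq1$, let $\mathcal E_q$ be the set of $v$ for which there are $t_0\in\T$ and a unit vector $c\in\R^D$ such that
$$\big|c\cdot\big(v^{(r)}(t)-v^{(r)}(t_0)\big)\big|\leq q\,|t-t_0|\quad\text{for all }t.$$
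This set is closed, by compactness. Let us check that its interior is empty. Let $v$ be smooth, let $\eps>0$, and set
$$\widetilde v(t)=\eps R^{-r}\big(\cos Rt,\cos2Rt,\dots,\cos DRt\big),$$
where $R$ is a large integer. Then $\|\widetilde v\|_{C^r}\leq C\eps$. On every interval of length $2\pi/R$, the oscillation of $c\cdot\widetilde v^{(r)}$ is at least $c_0\eps$, where $c_0>0$ does not depend on $R$ or on the unit vector $c$. The oscillation of $c\cdot v^{(r)}$ on the same interval is $\O(1/R)$. Hence $v+\widetilde v\notin\mathcal E_q$ for large $R$.

From now on we assume that $v\notin\bigcup_q\mathcal E_q$, which is a residual condition. We claim that, for $g\in C^{r+1}([0,2\pi];\R^D)$,
\begin{equation}\label{eq:indep}
v\cdot g\in C^{r+1}([0,2\pi])\quad\Longrightarrow\quad g=0.
\end{equation}
Indeed, differentiating $r$ times, we see that $v^{(r)}\cdot g$ is of class $C^1$. For $t_0\in(0,2\pi)$, it follows that
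$$g(t_0)\cdot\big(v^{(r)}(t)-v^{(r)}(t_0)\big)=\O(|t-t_0|),$$
and this forces $g(t_0)=0$.

\smallskip
\noindent\textbf{Case (B), Step 2: vanishing of the moments.} We write $\Lambda V=\sum_{l=0}^{2m}a_lb_l(\vf)V_l(s)$. Here $a_0=1$, $a_{m+j}=a_j$, and the $b_l$ are the functions $1$, $\cos\vf_j$, $\sin\vf_j$. For a real trigonometric polynomial $b$ on $\T^m$, we define
$$\mu_b(t)=\int b(\vf+t\alpha)B_t(\vf)\,d\mu(\vf),\qquad t\in[0,2\pi].$$
These functions are of class $C^{r+1}$, and \eqref{eq:annih} means that $\mu_{b_l}=0$ for every $l$. Since $\d_tB_t=-i[H,B_t]$, we have
\begin{align*}
\dot\mu_b(t)={}&\mu_{\alpha\cdot\nabla b}(t)-i\int b(\vf+t\alpha)\big[W(t,\vf+t\alpha),B_t(\vf)\big]\,d\mu(\vf)\\
&-i\sum_{l,\kappa}a_l\,v_{l,\kappa}(t)\,\big[E_\kappa,\mu_{bb_l}(t)\big].
\end{align*}
The two terms of the first line are of class $C^{r+1}$. If $\mu_b=0$, the last sum is therefore of class $C^{r+1}$ too. We apply \eqref{eq:indep} to each of its coordinates and find $[E_\kappa,\mu_{bb_l}]=0$ for all $l$ and $\kappa$. A traceless matrix which commutes with $\h$ is zero, so $\mu_{bb_l}=0$.

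By induction, $\mu_b=0$ for every product $b$ of the $b_l$, and hence for every trigonometric polynomial. At $t=0$, this says that all Fourier coefficients of $B\,d\mu$ vanish. Thus $\mu=0$.
\end{proof}

\subsection{Control of the crossing set and of the phases}
We fix $\alpha=(\alpha_1,\alpha')\in\Q^m$, of order $n$, and we drop the indices. By \eqref{eq:cocycle}, the derivative of the monodromy in the direction $V'$ is
\begin{equation}\label{eq:dM}
\d_VM\cdot V'=-iM\sum_{j=0}^{n-1}\U^j(\mathcal TV').
\end{equation}
We set $J=d+2$.

\smallskip
\noindent\textbf{$\bullet$ Condition (C1).} Suppose that $V$ is regular and that (C1) fails for some $p$. The set $Z$ is the zero set of a real analytic function. By \L ojasiewicz's structure theorem, it is a locally finite union of submanifolds (see \cite{KP}), and one of them has dimension at least $m-1$. So $Z$ contains a graph over an open subset of some coordinate hyperplane.

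Consequently $Z$ meets $J$ lines $\ell_1,\dots,\ell_J$, parallel to the remaining coordinate axis and with their other coordinates in $2\pi\Q$. We can choose them so that the $nJ$ translates $\ell_i+2\pi j\alpha$ ($0\leq j<n$) are disjoint for different values of $i$. There are only countably many such configurations. For each of them, we consider
$$F(V,p,z_1,\dots,z_J)=\big(M(\ell_1(z_1)),\dots,M(\ell_J(z_J))\big)\in SU(N)^J.$$

The $nJ$ points $\ell_i(z_i)+2\pi j\alpha$ are distinct, because $n$ is the order of $\alpha$. Since $\mathcal T$ has dense range, the values of $\mathcal TV'$ at these points can be prescribed arbitrarily. By \eqref{eq:dM}, $\d_VF$ is onto. Now $\Sigma^J$ is a finite union of submanifolds of codimension at least $3J>d+J$. Hence $V$ belongs to one of countably many sets to which Lemma \ref{lem:avoid} applies.

\smallskip
\noindent\textbf{$\bullet$ Condition (C2).} Suppose that $V$ is regular and that (C2) fails for some $p$ and some $k$. By analyticity, $k\cdot X$ is constant on a nonempty open subset of $Y$. In this subset we choose points $y^1,\dots,y^J$ with coordinates in $2\pi\Q$, on different orbits of the translation by $2\pi\alpha'$. Again there are countably many choices. The map
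$$F(V,p)=\big(k\cdot X(y^i)-k\cdot X(y^J)\big)_{1\leq i<J}\in\R^{d+1}$$
is defined and smooth on the open set of $(V,p)$ such that all the $y^i$ belong to $Y$. It vanishes at our pair $(V,p)$. Let us show that $\d_VF$ is onto there.

Let $\bar k$ be the mean of the $k_j$, and set $Q=\sum_j(k_j-\bar k)\Pi_j(M)$ outside $Z$. By \eqref{eq:dM} and first order perturbation theory, the derivative of $k\cdot X(y)$ in the direction $V'$ is $\mathcal L_y(\mathcal TV')$, where
$$\mathcal L_y(f)=\int_\T\tr\Big(Q\sum_{j=0}^{n-1}\U^jf\Big)(\vf_1,y)\,d\vf_1 .$$
This is a continuous linear form on $C(\T^m;\h)$. By \eqref{eq:cocycle}, $M(\vf+2\pi\alpha)=A(\vf)M(\vf)A(\vf)^{-1}$, so that $\U Q=Q$. For $\chi$ continuous and compactly supported in $Y$, we obtain
$$\mathcal L_y(\chi Q)=\sum_{j=1}^N(k_j-\bar k)^2\ \sum_{j=0}^{n-1}\chi(y+2\pi j\alpha').$$
The first factor is positive. Taking $\chi\geq0$ concentrated near one of the points $y^i$, we see that the forms $\mathcal L_{y^1},\dots,\mathcal L_{y^J}$ are linearly independent. They remain independent on the dense range of $\mathcal T$. So $\d_VF$ is onto, and Lemma \ref{lem:avoid} applies with $S=\{0\}$.

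\smallskip
\noindent\textbf{Conclusion.} Taking the union over $\alpha\in\Q^m$, we find that the regular $V$ for which (C1) or (C2) fails somewhere form a meagre set, which is negligible for the Gaussian measures under consideration. Together with Lemma \ref{lem:regular}, this proves Theorem \ref{thm:typical}. \qed

\section{Equidistribution in the first adiabatic regime}\label{first}

In this section we prove Theorem \ref{thm:first}.

\subsection{Strategy of the proof}
By compactness of $K$, it is enough to consider a sequence of integers $L\to\infty$ and parameters $p_L\to p\in K$, and to prove that
\begin{equation}\label{eq:goal}
\int_{\T^m}\tr\big(f\,\Pi_j(M_L)\big)\,d\vf\longrightarrow0,\qquad\text{where }M_L=M_{\alpha_L,p_L}.
\end{equation}
We may assume that $f$ is continuous. We write $M_0=M_{\alpha_0,p}$. By (C1), the set $Y_{\alpha_0,p}$ is open and of full measure, and the integrand is bounded. So it suffices to prove \eqref{eq:goal} with the integral restricted to $\T\times\mathcal Q$, where $\mathcal Q$ is a closed cube contained in $Y_{\alpha_0,p}$.

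The order of $\alpha_0$ is $n$. The order of $\alpha_L=(Ll+e_1)/(nL)$ is $nL$. Indeed, a prime dividing $nL$ and all the numerators divides $Ll_1+1$, so it does not divide $L$; it then divides both $n$ and $l_2$, which is excluded.

We set $B(\vf;\alpha,p')=U_{\alpha,p'}(2\pi n,\vf)$ for all real $\alpha$, and $B_L=B(\cdot\,;\alpha_L,p_L)$. Since $n\alpha_L=l+e_1/L$, identity \eqref{eq:cocycle} gives
\begin{equation}\label{eq:product}
M_L(\vf_1,y)=B_L(\tau_{L-1},y)\cdots B_L(\tau_0,y),\qquad\tau_i=\vf_1+ih,\quad h=\frac{2\pi}L.
\end{equation}
This is a product of slowly varying matrices. We first diagonalize it, and then analyze its phases.

\subsection{About the eigenprojectors}
Let $\mathbf D=\{z\in\C^N:\ |z_j|=1,\ \prod_jz_j=1\}$, which is a compact group. The next lemma is a discrete adiabatic theorem (compare \cite{DKS}), in which we keep track of the phases.

\begin{lemma}\label{lem:adiab}
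There is a continuous map $\beta:[0,2\pi]\times\mathcal Q\to\mathbf D$ such that, uniformly on $[0,2\pi]\times\mathcal Q$,
$$M_L(\vf)=\sum_{j=1}^N\beta_j(\vf)\,e^{-iLX^L_j(y)}\,\Pi_j(M_0(\vf))+o(1),\qquad\text{where }X^L=X_{\alpha_0,p_L}.$$
\end{lemma}

\begin{proof}
For $(\alpha,p')$ in a small ball centered at $(\alpha_0,p)$, the matrix $B$ has simple spectrum on $\T\times\mathcal Q$. The product of $[0,4\pi]\times\mathcal Q$ with this ball is convex. On this product we can thus write
$$B=RDR^{-1},\qquad D=\diag\big(e^{-ix_j(B)}\big),$$
with a smooth unitary matrix $R$. We only display the dependence on the first variable $\tau\in[0,4\pi]$, and all the remainders below are uniform.

Let $\Gamma=R^{-1}\d_\tau R$, and let $\Gamma_0$ be its diagonal part. Both are skew-Hermitian. We define an off-diagonal matrix $\Theta$ by
$$\Theta_{jk}=\frac{\Gamma_{jk}D_{kk}}{D_{jj}-D_{kk}},\qquad j\neq k,$$
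so that $D\Theta-\Theta D=(\Gamma-\Gamma_0)D$. With $\widetilde R=R(I+h\Theta)$, we compute
\begin{align*}
\widetilde R(\tau+h)^{-1}B(\tau)\widetilde R(\tau)&=D+h(D\Theta-\Theta D-\Gamma D)+\O(h^2)\\
&=e^{-h\Gamma_0(\tau)}D(\tau)+\O(h^2).
\end{align*}
The leading term is unitary and diagonal. We multiply these $L$ identities as in \eqref{eq:product}, and obtain
$$M_L=R(\vf_1+2\pi)\exp\Big(-i\sum_{i'=0}^{L-1}\diag x\big(B(\tau_{i'})\big)-\int_{\vf_1}^{\vf_1+2\pi}\Gamma_0\,d\tau\Big)R(\vf_1)^{-1}+\O(1/L),$$
where the right-hand side is evaluated at $(\alpha_L,p_L)$.

Let $X(y;\alpha,p')$ be the mean value in $\tau$ of the smooth periodic function $x(B)$. The Riemann sums of such a function have an error $\O(L^{-2})$. Therefore
\begin{align*}
\sum_{i'=0}^{L-1}x\big(B(\tau_{i'})\big)&=L\,X(y;\alpha_L,p_L)+\O(1/L)\\
&=L\,X^L(y)+\frac1n\,\d_{\alpha_1}X(y;\alpha_0,p)+o(1).
\end{align*}
In the other factors, we can replace $(\alpha_L,p_L)$ by $(\alpha_0,p)$, with an error $o(1)$. The matrix $R(\vf_1)^{-1}R(\vf_1+2\pi)$ is diagonal, since $B$ is periodic and has simple spectrum. This gives the stated formula with continuous unimodular functions $\beta_j$. Their product is $1$, because $\det M_L=1$ and $\sum_jX^L_j=0$.
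\end{proof}

\subsection{Analysis of the phases and end of the proof}
We set $z^L(y)=\big(e^{-iLX^L_j(y)}\big)_j\in\mathbf D$. We claim that, for every continuous function $G$ on $[0,2\pi]\times\mathcal Q\times\mathbf D$,
\begin{equation}\label{eq:weyl}
\int G\big(\vf,z^L(y)\big)\,d\vf\longrightarrow\iint G(\vf,z)\,d\vf\,dz.
\end{equation}
The nontrivial characters of $\mathbf D$ are the monomials $z^k$, where $k\in\Z^N$ is not a multiple of $(1,\dots,1)$. By density, we only have to check that
$$\int\chi(\vf)\,e^{-iLk\cdot X^L(y)}\,d\vf\longrightarrow0$$
for these $k$ and for $\chi\in L^1$. By (C2), we may assume that $\chi$ is smooth and compactly supported in the part of the interior of $[0,2\pi]\times\mathcal Q$ where $\nabla(k\cdot X_{\alpha_0,p})\neq0$. Since $X^L\to X_{\alpha_0,p}$ in $C^2(\mathcal Q)$, one integration by parts shows that the integral is $\O(1/L)$. This proves \eqref{eq:weyl}.

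We now combine \eqref{eq:weyl} with Lemma \ref{lem:adiab} and with the invariance of $dz$ under multiplication by $\beta(\vf)$. The image of $d\vf$ under $\vf\mapsto(\vf,M_L(\vf))$ converges weakly to the image of $d\vf\,dz$ under
$$(\vf,z)\longmapsto\big(\vf,g(\vf,z)\big),\qquad g(\vf,z)=\sum_{i=1}^Nz_i\,\Pi_i(M_0(\vf)).$$
The function $(\vf,g)\mapsto\tr(f(\vf)\Pi_j(g))$ is bounded, and it is continuous outside $\{g\in\Sigma\}$. This last set is negligible for the limit measure. Hence
$$\int_{\T\times\mathcal Q}\tr\big(f\,\Pi_j(M_L)\big)\,d\vf\longrightarrow\int_{\T\times\mathcal Q}\int_{\mathbf D}\tr\big(f(\vf)\,\Pi_j(g(\vf,z))\big)\,dz\,d\vf.$$

For almost every $z$, we have $\Pi_j(g(\vf,z))=\Pi_i(M_0(\vf))$, where $i$ is the position of the coordinate of $z$ which receives the label $j$ in \eqref{eq:label}. The measure $dz$ is invariant under permutations of the coordinates, so $i$ is uniformly distributed in $\{1,\dots,N\}$. The inner integral is therefore $\frac1N\tr f(\vf)=0$. This proves \eqref{eq:goal} and Theorem \ref{thm:first}. \qed

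\section{Invariant fields in the second adiabatic regime}\label{second}

We prove Theorem \ref{thm:second} by a weak convergence argument, in the spirit of the approach to the adiabatic theorem in \cite{Bor}.

\subsection{Introduction of the limit field}
Let $n$ be the order of $\alpha$. We take sequences $\delta_i\to0^+$ and $p_i\to p\in K$ along which the upper limit in Theorem \ref{thm:second} is attained, and we call it $\theta$. We set
$$u_i=P_{\alpha+\delta_i\rho,p_i}f,\qquad B_i=U_{\alpha+\delta_i\rho,p_i}(2\pi n,\cdot),\qquad\eps_i=2\pi n\delta_i.$$
We also write $M=M_{\alpha,p}$ and $Z=Z_{\alpha,p}$. Then $B_i\to M$ in $C^1(\T^m)$. After extraction, $u_i$ converges weakly in $L^2$ to some $u$, and
\begin{equation}\label{eq:theta}
\|u\|_{L^2}\leq\theta,\qquad\theta^2=\lim\|u_i\|_{L^2}^2=\lim\langle u_i,f\rangle=\langle u,f\rangle.
\end{equation}
Since $n\alpha\in\Z^m$, the invariance of $u_i$ over $n$ turns reads
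\begin{equation}\label{eq:inv}
u_i(\vf+\eps_i\rho)=B_i(\vf)u_i(\vf)B_i(\vf)^{-1}.
\end{equation}
Passing to the weak limit, we find that $u$ commutes with $M$. The set $Z$ is negligible by (C1), so
$$u=\sum_{j=1}^Ng_j\,\Pi_j(M),\qquad g_j\in L^2(\T^m;\R).$$

\subsection{Analysis of the coefficients}
Let us prove that each $g_j$ is constant.

\smallskip
\noindent\textbf{Step 1: away from the crossing set.} Let $\chi\in C_c^\infty(\T^m\setminus Z)$. For large $i$, the matrix $B_i$ has simple spectrum near the support of $\chi$, and $w_i=\chi\,\Pi_j(B_i)$ converges in $C^1$ to $w=\chi\,\Pi_j(M)$. Since $w_i$ commutes with $B_i$, relation \eqref{eq:inv} gives
$$\tr\big(u_i(\vf+\eps_i\rho)w_i(\vf)\big)=\tr\big(u_i(\vf)w_i(\vf)\big).$$
We integrate and divide by $\eps_i$:
$$\int\tr\Big(u_i(\vf)\,\frac{w_i(\vf)-w_i(\vf-\eps_i\rho)}{\eps_i}\Big)\,d\vf=0.$$
The difference quotient converges uniformly to $\rho\cdot\nabla w$. Hence $\int\tr(u\,\rho\cdot\nabla w)\,d\vf=0$. Differentiating $\Pi_j^2=\Pi_j$, we see that $\Pi_k(\rho\cdot\nabla\Pi_j)\Pi_k=0$ for every $k$. We are left with
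\begin{equation}\label{eq:transport}
\int g_j\,\rho\cdot\nabla\chi\,d\vf=0\qquad\text{for all }\chi\in C_c^\infty(\T^m\setminus Z).
\end{equation}

\smallskip
\noindent\textbf{Step 2: the crossing set is removable.} Let $t>0$, and let $\Omega_t$ be the open set of those $\vf$ for which the segment $\{\vf+\tau\rho:0\leq\tau\leq t\}$ does not meet $Z$. By (C1), we can cover $Z$ by balls of radii $r_k\leq1$ with $\sum r_k^{m-1}$ arbitrarily small. The complement of $\Omega_t$ is then covered by tubes of total measure at most $C_t\sum r_k^{m-1}$. So $\Omega_t$ has full measure.

For $\chi\in C_c^\infty(\Omega_t)$, relation \eqref{eq:transport} shows that $\int g_j(\vf)\chi(\vf-\tau\rho)\,d\vf$ does not depend on $\tau\in[0,t]$. Thus $g_j(\cdot+t\rho)=g_j$ almost everywhere, for every $t>0$. Since $k\cdot\rho\neq0$ for all $k\in\Z^m\setminus\{0\}$, the function $g_j$ is constant.

\smallskip
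We now have $\sum_jg_j^2=\|u\|_{L^2}^2$. By \eqref{eq:theta} and the Cauchy--Schwarz inequality,
$$\theta^2=\sum_jg_j\int\tr\big(f\,\Pi_j(M)\big)\,d\vf\leq\theta\,\eta(\alpha,p;f),$$
which proves Theorem \ref{thm:second}. \qed

\subsection{Proof of the main theorem}
Let $\mathcal G$ be the intersection of the sets given by Theorem \ref{thm:typical} for the countably many families $\mathcal P$. It is residual, and it has full Gaussian measure in Case (A). We fix $V\in\mathcal G$. For a compact subset $K$ of one of these families, for $f\in L^2(\T^m;\h)$ and for $\eps>0$, we define
$$\mathcal A(K,f,\eps)=\big\{\alpha\in\R^m:\ \|P_{\alpha,p}f\|_{L^2}<\eps\ \text{ for all }p\in K\big\}.$$

\noindent\textbf{This set is open.} By the mean ergodic theorem, and since $P\U=P$,
$$\|P_{\alpha,p}f\|_{L^2}=\inf_{q\geq1}\Big\|\frac1q\sum_{j=0}^{q-1}\U_{\alpha,p}^jf\Big\|_{L^2}.$$
Each term on the right is continuous in $(\alpha,p)$. The left-hand side is thus upper semicontinuous, and we conclude by the compactness of $K$.

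\smallskip
\noindent\textbf{This set is dense.} The tunes $l/n$ with $\gcd(l_2,n)=1$ are dense. By Theorem \ref{thm:first}, arbitrarily close to any of them there is a rational tune $\alpha_L$ such that $\sup_{p\in K}\eta(\alpha_L,p;f)<\eps$. Condition (C1) holds at $\alpha_L$ for all $p$, because $V\in\mathcal G$. By Theorem \ref{thm:second}, $\alpha_L+\delta\rho$ belongs to $\mathcal A(K,f,\eps)$ for all small $\delta>0$.

\smallskip
We let $K$ run over countably many compact sets which cover all the parameters, $f$ over a countable dense subset of $L^2(\T^m;\h)$, and $\eps$ over the numbers $1/q$. Let $\mathcal A_V$ be the set of nonresonant tunes which belong to all the corresponding sets $\mathcal A(K,f,\eps)$. By Baire's theorem it is a dense $G_\delta$ set. For $\alpha\in\mathcal A_V$ we have $P_{\alpha,p}=0$ for every $p$, and Theorem \ref{main} is proved. \qed

\section{Depolarization}

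It remains to prove Corollary \ref{cor}. We know that $\alpha$ is nonresonant and that $P=0$.

Let $\Pi(\vf)$ be the orthogonal projector onto a measurable invariant subbundle. Then $\Pi-\frac1N(\tr\Pi)I$ is an invariant field, so it vanishes. The rank of $\Pi$ is constant by ergodicity, and hence $\Pi=0$ or $\Pi=I$. An eigenfunction of the Floquet operator would have constant modulus and would span an invariant line bundle. This proves point $(1)$.

For point $(2)$, we first show that, for every continuous $f:\T^m\to\h$,
\begin{equation}\label{eq:uniform}
\frac1q\sum_{j=0}^{q-1}\U^jf\longrightarrow0\quad\text{uniformly on }\T^m.
\end{equation}
If this fails for some $f_0$, we can find $q_i\to\infty$, points $\vf^i$ and unit vectors $B_i\in\h$ such that the linear forms
$$\ell_i(f)=\frac1{q_i}\sum_{j=0}^{q_i-1}\tr\big(B_i\,(\U^jf)(\vf^i)\big)$$
satisfy $\ell_i(f_0)\geq\eps>0$. After extraction, $\ell_i$ converges pointwise on $C(\T^m;\h)$ to a linear form $\ell$, and $\ell\circ\U=\ell$. The translation by $2\pi\alpha$ is uniquely ergodic, so
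$$|\ell(f)|\leq\lim_i\frac1{q_i}\sum_{j=0}^{q_i-1}\big|f(\vf^i+2\pi j\alpha)\big|=\int_{\T^m}|f|\,d\vf.$$
Therefore $\ell(f)=\langle u,f\rangle$ for a bounded field $u$, and $\U u=u$. Since $P=0$, we get $u=0$, which contradicts $\ell(f_0)\geq\eps$.

Finally, let $E\in\h$ and set $f(\vf)=\frac1{2\pi}\int_0^{2\pi}U(t,\vf)^{-1}E\,U(t,\vf)\,dt$. By \eqref{eq:cocycle},
$$\frac1{2\pi q}\int_0^{2\pi q}\psi(t)^*E\,\psi(t)\,dt=\psi_0^*\Big(\frac1q\sum_{j=0}^{q-1}(\U^jf)(\vf)\Big)\psi_0 .$$
By \eqref{eq:uniform}, this tends to zero uniformly in $\vf$ and $\psi_0$. The integrand is bounded, so the restriction to times $T\in2\pi\Z$ is harmless. As $E$ is an arbitrary traceless Hermitian matrix and $\tr(\psi\psi^*)=1$, point $(2)$ follows. \qed

\end{document}
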